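# Dilating Parseval wavelets with one spectral projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Han, Picioroaga and Sun proved that every Parseval wavelet is the projection of an orthonormal wavelet for a larger representation of the Baumslag–Solitar group $BS(1,2)$. We give a short proof that uses only the spectral theorem. The orthonormal wavelet basis is the standard basis of $\ell^2(\mathbb Z^2)$, the scaling operator is the shift, and the translation operator is given by a closed formula in one spectral projection.

## 1. Introduction

Hilbert spaces are complex. A *representation* of $BS(1,2)$ on $H$ is a pair of unitaries $(U,T)$ on $H$ with $UTU^{-1}=T^2$. For $\psi\in H$ put
$$\psi_{j,k}=U^jT^k\psi\qquad(j,k\in\mathbb Z).$$
The vector $\psi$ is a *Parseval wavelet* if $\|h\|^2=\sum_{j,k}|\langle h,\psi_{j,k}\rangle|^2$ for all $h\in H$. It is an *orthonormal wavelet* if the $\psi_{j,k}$ form an orthonormal basis of $H$.

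**Theorem 1** (Dutkay–Han–Picioroaga–Sun [DHPS, Theorem 2.6]). *Let $\psi$ be a Parseval wavelet for a representation $(U,T)$ on $H$. Then there are a Hilbert space $H_2$, a representation $(U_2,T_2)$ on $H_2$, and a Parseval wavelet $\psi_2$ for it, such that $\psi\oplus\psi_2$ is an orthonormal wavelet for $(U\oplus U_2,\,T\oplus T_2)$.*

### Previous work

Han and Larson [HL] proved the analogous result for Parseval frames that are orbits of a whole group. It does not apply here, because the elements $u^jt^k$ do not form a group.

The proof in [DHPS] builds $H_2$ from the kernel $\delta_{jj'}\delta_{kk'}-\langle\psi_{j,k},\psi_{j',k'}\rangle$ by Kolmogorov's theorem. It splits $H_2$ into infinitely many orthogonal layers and defines $T_2$ recursively, taking a unitary square root on each layer. A further lemma shows that the direct sum of the two systems is an orthonormal basis.

Currey and Mayeli [CM] extended the theorem to other groups, using the same kernel, layers and recursion. Bownik, Jasper and Speegle [BJS] extended it to a class of non-tight frames, using Theorem 1 as a black box. The original proof is the simplest one I know of in the literature.

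### What is new

The contribution is the proof in Section 2. It replaces the layers and the recursion by the formula
$$\widetilde T=\exp\Big(2\pi i\sum_{n\ge0}2^{-n-1}D^nED^{-n}\Big),$$
where $D$ is the shift on $\ell^2(\mathbb Z^2)$ and $E$ is one projection. The Baumslag–Solitar relation then says that doubling a number modulo $1$ shifts its binary digits. Working in $\ell^2(\mathbb Z^2)$ also removes the kernel and the need to prove that the new system is an orthonormal basis.

Three ideas are borrowed.

- Embedding a Parseval frame in $\ell^2$ is the standard Naimark argument, used for group frames in [HL, BJS].
- Defining the translation first on the scales $j\le0$ comes from [DHPS].
- The binary coding of the doubling map is classical. Digit codings are used to model particular wavelet representations in [DHPS, §3] and [DJP].

The proof quotes no result from these papers. Its only tool is the bounded Borel functional calculus, which respects composition, uniform limits, unitary conjugation, and restriction to reducing subspaces.

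## 2. The proof

Define $b$ on the unit circle by $b(e^{2\pi ix})=\lfloor 2x\rfloor$ for $0\le x<1$. If $z=e^{2\pi ix}$, then $b(z),b(z^2),b(z^4),\dots$ are the binary digits of $x$. Hence
$$z=\exp\Big(2\pi i\sum_{n\ge0}2^{-n-1}\,b(z^{2^n})\Big)\qquad\text{for every }|z|=1,\tag{1}$$
and the series converges uniformly.

**Lemma 2.** *Let $D$ be a unitary on a Hilbert space $K$, and let $M$ be a closed subspace with $D^{-1}M\subseteq M$. Let $S$ be a unitary on $M$ such that $SD^{-1}=D^{-1}S^2$ on $M$. Then $S$ extends to a unitary $\widetilde T$ on $K$ with $D\widetilde TD^{-1}=\widetilde T^2$.*

*Proof.* Let $X=S\oplus I$ on $K=M\oplus M^\perp$, and put
$$E=b(X),\qquad A=\sum_{n\ge0}2^{-n-1}D^nED^{-n},\qquad \widetilde T=e^{2\pi iA}.$$
Then $E$ is an orthogonal projection, the series converges in norm, and $\widetilde T$ is unitary.

Iterating the hypothesis gives $SD^{-n}=D^{-n}S^{2^n}$ on $M$ for $n\ge0$. So the unitary $D^nXD^{-n}$ agrees with $S^{2^n}$ on $M$, and in particular maps $M$ onto $M$. Therefore $M$ reduces $D^nED^{-n}=b(D^nXD^{-n})$, which equals $b(S^{2^n})$ there. It follows that $M$ reduces $A$, and
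$$A|_M=\sum_{n\ge0}2^{-n-1}\,b(S^{2^n}).$$
By (1), $\widetilde T|_M=S$.

The operators $A$ and $E$ commute: on $M$ both are functions of $S$, and on $M^\perp$ the operator $E$ is a scalar, namely $b(1)=0$. Shifting the index in the series gives $DAD^{-1}=2A-E$. Since $E$ is a projection, $e^{-2\pi iE}=I$. Thus
$$D\widetilde TD^{-1}=e^{2\pi i(2A-E)}=\widetilde T^2e^{-2\pi iE}=\widetilde T^2.\qquad\blacksquare$$

*Proof of Theorem 1.* Let $K=\ell^2(\mathbb Z^2)$, with standard basis $(e_{j,k})$. Identify $H$ with a closed subspace of $K$ by the isometry $h\mapsto(\langle h,\psi_{j,k}\rangle)_{j,k}$. Thus
$$\langle h,e_{j,k}\rangle=\langle h,\psi_{j,k}\rangle\qquad(h\in H).\tag{2}$$
The shift $De_{j,k}=e_{j+1,k}$ extends $U$, because $Dh$ and $Uh$ both have $(j,k)$ coordinate $\langle h,\psi_{j-1,k}\rangle$.

Let $M$ be the closed span of $H$ and the vectors $e_{j,k}$ with $j\le0$. Then $D^{-1}M\subseteq M$. On these generators of $M$, set
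$$Sh=Th\quad(h\in H),\qquad Se_{j,k}=e_{j,\,k+2^{-j}}\quad(j\le0).$$
This rule preserves inner products between generators. That is clear for two vectors of $H$ and for two basis vectors. For a mixed pair, the relation $TU^j=U^jT^{2^{-j}}$ for $j\le0$, together with (2), gives
$$\langle Th,e_{j,\,k+2^{-j}}\rangle=\langle Th,T\psi_{j,k}\rangle=\langle h,e_{j,k}\rangle .$$
So $S$ extends to a well-defined linear isometry of $M$. It is unitary because its range contains every generator.

We have $SD^{-1}=D^{-1}S^2$ on $M$. On $H$ this is the relation $TU^{-1}=U^{-1}T^2$, and for $j\le 0$ both sides send $e_{j,k}$ to $e_{j-1,\,k+2^{1-j}}$.

Lemma 2 now gives a representation $(D,\widetilde T)$ on $K$ with $\widetilde T|_M=S$. Since
$$D^j\widetilde T^ke_{0,0}=D^je_{0,k}=e_{j,k}\qquad(j,k\in\mathbb Z),$$
the vector $e_{0,0}$ is an orthonormal wavelet.

Put $H_2=K\ominus H$. The unitaries $D$ and $\widetilde T$ extend the unitaries $U$ and $T$, so they split as $U\oplus U_2$ and $T\oplus T_2$. By (2), $e_{0,0}=\psi\oplus\psi_2$ for some $\psi_2\in H_2$. Finally, $\langle g,U_2^jT_2^k\psi_2\rangle=\langle g,e_{j,k}\rangle$ for $g\in H_2$, so $\psi_2$ is a Parseval wavelet. $\blacksquare$

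## 3. Comparison with the original proof

| Step in [DHPS] | Here |
|---|---|
| Prove that the complementary kernel is positive definite (Lemma 2.4, using [HL]) | Not needed |
| Build a space by Kolmogorov's theorem, and a scaling unitary on it | $\ell^2(\mathbb Z^2)$ and its shift |
| Define the translation on the scales $j\le0$ | Kept, as the operator $S$ |
| Decompose into orthogonal layers and check how both operators act on them | Not needed |
| Choose an infinite sequence of unitary square roots recursively (Lemma 2.3) | One projection and one series |
| Verify the relation layer by layer | $DAD^{-1}=2A-E$ |
| Prove that the direct sum is an orthonormal basis (Lemma 2.5, using [HL]) | It is the standard basis |

The kernel extension theorem [DHPS, Theorem 2.1] is bypassed, but it also follows from Lemma 2. Realize the kernel as the Gram matrix of a spanning family $(v_{j,k})$. The two invariance hypotheses of that theorem say that $Dv_{j,k}=v_{j+1,k}$ defines a unitary, and that $Sv_{j,k}=v_{j,k+2^{-j}}$ defines a unitary on $M=\overline{\operatorname{span}}\{v_{j,k}:j\le0\}$. The lemma then gives a representation with $D^j\widetilde T^kv_{0,0}=v_{j,k}$.

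The proof also works for $BS(1,N)$ with $N\ge2$. Replace base $2$ by base $N$. Then $E$ is self-adjoint with integer spectrum, so $e^{-2\pi iE}=I$ still holds.

## 4. A by-product: when is the dilation unique?

This section is not needed for Theorem 1. Examples of non-uniqueness are given in [DHPS, §4]. The formula above yields an exact criterion, which I have not seen stated elsewhere.

A *dilation* of $\psi$ is a representation $(U',T')$ on a space $K'\supseteq H$ that extends $(U,T)$, together with an orthonormal wavelet $\psi'$ whose projection onto $H$ is $\psi$. Two dilations are *equivalent* if some unitary fixes $H$ pointwise, intertwines the representations, and carries one wavelet to the other.

**Proposition 3.** *All dilations of a Parseval wavelet $\psi$ are equivalent if and only if the only square-summable solution of*
$$\sum_{j\ge1,\;k\in\mathbb Z}c_{j,k}\,\psi_{j,k}=0$$
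*is $c=0$.*

*Proof.* Keep the notation of Section 2. By (2), the projection of $c\in K$ onto $H$ is $\sum c_{j,k}\psi_{j,k}$. So the solutions are exactly the vectors of $M^\perp$, and the condition says that $M=K$.

In any dilation $H$ is reducing, so $\langle h,U'^jT'^k\psi'\rangle=\langle h,\psi_{j,k}\rangle$ for $h\in H$. The unitary $U'^jT'^k\psi'\mapsto e_{j,k}$ therefore fixes $H$ pointwise. It carries $\psi'$ to $e_{0,0}$, $U'$ to $D$, and $T'$ to an extension of $S$. If $M=K$, this proves uniqueness.

Suppose $M\ne K$. Then $W=DM\ominus M$ is nonzero, since otherwise $M$ would contain every $e_{j,k}$. The proof of Lemma 2 works equally well with $X=S\oplus(-I)$. This replaces $E$ by $E+Q$, where $Q$ is the projection onto $M^\perp$. It gives a second dilation, whose translation is $e^{2\pi iA'}$ with
$$A'=A+\sum_{n\ge0}2^{-n-1}D^nQD^{-n}.$$

For $w\in W$ we have $Qw=w$, and $D^{-n}w\in M$ for $n\ge1$. Hence $A'w=Aw+\frac12w$. Moreover $Aw\in M^\perp$, and $Ew=0$ gives $2Aw=DAD^{-1}w\in DM$. So $AW\subseteq W$, and consequently $e^{2\pi iA'}=-e^{2\pi iA}$ on $W$.

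An equivalence between these two dilations would fix every $e_{j,k}$ and so be the identity. As their translations differ, they are inequivalent. $\blacksquare$
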